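\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bt}{\boxtimes}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pf}{\noindent{\bf Proof: }}

\begin{document}

\title[Kazhdan-Lusztig categories at rational levels]{Semisimplicity of Kazhdan-Lusztig categories of affine vertex operator superalgebras at rational levels}
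\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Kazhdan-Lusztig category of the simple affine vertex operator superalgebra $V_k(\g)$ is semisimple for infinite families of rational levels, where $\g$ is special linear, orthosymplectic, $F(4)$ or $G(3)$. The families contain all the conformal levels treated by Adamovi\'c, Ai, Lin and Yang, and the levels of $sl(2|2n+1)$ for which they conjectured semisimplicity. For $sl(1|m)$ we determine all non-critical levels at which the category is semisimple. For simple Lie algebras and $osp(1|2n)$ we prove semisimplicity whenever $k+h^\vee\notin\Q_{\leq0}$. In each semisimple case the finite length modules form a rigid braided tensor category.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a simple Lie algebra or a basic classical simple Lie superalgebra, and let $k\neq-h^\vee$. A basic question about the simple affine vertex operator superalgebra $V_k(\g)$ is whether the category $KL_k(\g)$ of its lower-bounded, $\g$-locally finite generalized modules is semisimple. This paper answers the question for large families of levels, without classifying the irreducible modules.

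At admissible levels the answer is positive for Lie algebras \cite{A} and for $osp(1|2n)$ \cite{GS}, \cite{CGL}. Further levels have been reached through minimal $W$-algebras \cite{AKMPP}, \cite{AMP}, \cite{ACPV}. By that method, Adamovi\'c, Ai, Lin and Yang \cite{AALY} proved that the subcategory $KL_k^{fin}(\g)$ of weight modules is semisimple for the pairs $(\g,k)$ equal to
\begin{equation}\label{old}
\begin{gathered}
\big(F(4),\tfrac32\big),\qquad \big(sl(6|1),-2\big),\\
\big(spo(2|m),\tfrac{m-4}{3}\big)\quad(m\geq3,\ 3\nmid m-1),\\
\big(sl(2|2n),n-\tfrac12\big),\quad \big(osp(4|2n),n-\tfrac12\big)\quad(n\geq2).
\end{gathered}
\end{equation}
They also treated $V_{-2}(G_2)$ and irrational levels of $osp(1|2n)$, and they conjectured semisimplicity for $\big(sl(2|2n+1),n\big)$. More recently, Gorelik and Kac \cite{GK} proved complete reducibility in the category $\mathcal O$ at boundary admissible levels. Li and Wang \cite{LW} then showed that the ordinary modules at those levels form a ribbon fusion supercategory.

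\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|l|l|l|l|}
\hline
 & $\g$ & $\fa$ & $h^\vee$ & $u$ & $b$\\ \hline
1 & $sl(n|m)$, $m>n$ & $sl(n)$ & $n-m$ & any & $m-n$\\ \hline
2 & $spo(2n|m)$, $m\geq3$ & $sp(2n)$ & $n+1-\frac m2$ & odd & $\frac m2-n-1$\\ \hline
3 & $spo(2n|m)$, $m\geq3$, $n\geq2$ & $sp(2n)$ & $n+1-\frac m2$ & even & $m-2n$\\ \hline
4 & $osp(m|2n)$, $m\geq4$ & $so(m)$ & $m-2n-2$ & odd if $m$ is & $2n+2-m$\\ \hline
5 & $osp(m|2n)$, $m\geq5$ odd & $so(m)$ & $m-2n-2$ & even & $2n+1-m$\\ \hline
6 & $F(4)$ & $sl(2)$ & $-2$ & $3\nmid u$ & $2$\\ \hline
7 & $G(3)$ & $sl(2)$ & $-\frac32$ & odd & $\frac32$\\ \hline
\end{tabular}
\caption{}\label{tab}
\end{table}

Our main result concerns Table \ref{tab}, in which $n\geq1$. The invariant form is the supertrace form in row 1. In the other rows it gives the long roots of $\fa\subset\g_{\bar0}$ square length $2$. Let $k\neq-h^\vee$ be a rational number whose denominator $u\geq 1$ is as in the table, and define the integer
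\begin{equation}\label{defr}
r=u(k+h^\vee)+b.
\end{equation}
We prove that \emph{$KL_k(\g)$ is semisimple if $0\leq r<b$ or $r=0$} (Theorem \ref{main}). No assumption is made on the action of $L(0)$ or of the Cartan subalgebra.

Every pair in \eqref{old} is a special case. The $spo(2|m)$ family has $(u,r)=(3,0)$. The algebra $V_{-2}(sl(6|1))=V_2(sl(1|6))$ has $(u,r)=(1,2)$. The other three entries have $(u,r)=(2,1)$. The pair $\big(sl(2|2n+1),n\big)$ has $(u,r)=(1,n)$ and $b=2n-1$, so the conjecture of \cite{AALY} holds for all $n\geq2$; the case $n=1$ is critical and is recorded there as known. For $sl(n|m)$ the theorem covers
$$k=-h^\vee-\frac pu,\qquad 1\leq p\leq m-n,\quad (p,u)=1,$$
while the boundary admissible levels of \cite{GK}, \cite{LW} are those with $p=m-n$.

We prove two further results. First, \emph{for $sl(1|m)$ there is no other non-critical level at which $KL_k(\g)$ is semisimple} (Corollary \ref{iff}). Second, \emph{if $\g$ is a simple Lie algebra or $osp(1|2n)$, then $KL_k(\g)$ is semisimple whenever $k+h^\vee\notin\Q_{\leq0}$} (Theorem \ref{lie}). This includes every non-admissible rational level above the critical one.

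The proofs have two parts. The first shows that $KL_k(\g)$ is semisimple as soon as $V_k(\g)$ is projective in it. It rests on Huang's tensor category of $C_1$-cofinite modules \cite{H} and on the growth argument of Etingof and Penneys \cite{EP}. McRae \cite{Mc} has extended that argument to non-semisimple categories and applied it to rigidity of $C_1$-cofinite modules. For $C_2$-cofinite vertex operator algebras, the step from a projective vacuum to semisimplicity is due to Dong, Jiao and Xu \cite[Proposition 3.4]{DJX}. We adapt these ideas to affine superalgebras, where even finite length is not known in advance. The second part shows that the relevant conformal weights are positive. It combines odd reflections, used as in \cite{KW2}, with a form of the Enright functor technique of \cite{GS}, \cite{GK}.

Section 2 collects the results that we quote. Section 3 proves the semisimplicity criterion. Section 4 treats the superalgebras of Table \ref{tab}, and Section 5 treats Lie algebras and $osp(1|2n)$.

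\section{Preliminaries}

\subsection{Affine vertex operator superalgebras}
Let $\h$ be a Cartan subalgebra of $\g$ and $Q$ the root lattice. On a module of level $k$ we have
$$[x(i),y(j)]=[x,y](i+j)+i\delta_{i+j,0}(x|y)k.$$
We always assume $k\neq-h^\vee$ and use the Sugawara conformal vector. Modules over superalgebras are $\Z_2$-graded, and homomorphisms are even. The generalized $L(0)$-eigenspaces of $M$ are written $M_{[c]}$.

Following \cite{AALY}, $KL_k(\g)$ consists of the lower-bounded generalized $V_k(\g)$-modules on which $\g$ acts locally finitely. Its full subcategory $KL_k^{fin}(\g)$ is defined by requiring $\h$ and $L(0)$ to act semisimply, and $KL_k^{fl}(\g)$ by requiring finite length. A category is \emph{semisimple} if every object is a direct sum of irreducible ones.

Up to parity, an irreducible object of $KL_k(\g)$ is an irreducible highest weight module $L_\g(k,\lambda)$ whose top space $L_\g(\lambda)$ is finite dimensional. Its lowest conformal weight is
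\begin{equation}\label{cw}
c(\lambda)=\frac{(\lambda|\lambda+2\rho)}{2(k+h^\vee)}.
\end{equation}
In particular, $KL_k(\g)=KL_k^{fin}(\g)$ whenever $KL_k(\g)$ is semisimple.

\begin{lemma}\label{filt}
A finitely generated module $M\in KL_k(\g)$ has a finite filtration in which each quotient is generated by a finite dimensional $\g$-submodule annihilated by $\g\otimes t\C[t]$. In particular, $M$ is grading-restricted.
\end{lemma}
\pf By local finiteness and lower-boundedness, finitely many homogeneous generators lie in a finite dimensional graded $\g[t]$-submodule. Filter it by graded submodules, adding one conformal weight at a time, and take the $\widehat\g$-submodules that they generate. \qed

\subsection{$C_1$-cofinite modules}
Let $A=\bigoplus_{n\geq0}A_n$ be a vertex operator algebra with $A_0=\C\vac$. For an $A$-module $W$, let $C_1(W)$ be the span of the vectors $v_{-1}w$ with $w\in W$ and $v\in A$ of positive weight. Put $d(W)=\dim W/C_1(W)$. Let $\cC_A$ be the category of grading-restricted generalized $A$-modules with $d(W)<\infty$.

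\begin{theorem}[\cite{H}]\label{huang}
The $P(1)$-tensor product $\bt$ makes $\cC_A$ a vertex tensor category, and in particular a braided monoidal category with unit $A$.
\end{theorem}

We do not assume that $\cC_A$ is closed under submodules or contragredients. The braiding is denoted by $\cR$, and unit and associativity isomorphisms are suppressed. The module $W_1\bt W_2$ is spanned by the coefficients of its universal intertwining operator $\cY$, so $\bt$ preserves surjections. The next inequality goes back to Nahm \cite{N}; we recall the argument, which is that of \cite{Mi}.

\begin{lemma}\label{nahm}
For $W_1,W_2\in\cC_A$ we have $d(W_1\bt W_2)\leq d(W_1)d(W_2)$.
\end{lemma}
\pf Let $f$ be a functional on $W_1\bt W_2$ vanishing on $C_1(W_1\bt W_2)$, and put $F(w_1,w_2)=\langle f,\cY(w_1,z)w_2\rangle$. For $v$ of positive weight, the Jacobi identity gives
\begin{align*}
F(v_{-1}w_1,w_2)&=\sum_{i\geq0}z^{-1-i}F(w_1,v_iw_2),\\
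F(w_1,v_{-1}w_2)&=\sum_{i\geq0}(-z)^{-1-i}F(v_iw_1,w_2).
\end{align*}
Choose homogeneous bases $\{p_i\}$ and $\{q_j\}$ of complements of $C_1(W_1)$ and $C_1(W_2)$. By induction on the total weight, each $F(w_1,w_2)$ is a $\C[z^{-1}]$-linear combination of the $F(p_i,q_j)$, with coefficients independent of $f$. Hence the vector $(F(p_i,q_j))$ determines $f$. Taking $w_1=L(-1)p_i$ shows that this vector solves a fixed first order linear differential system of size $d(W_1)d(W_2)$. \qed

\begin{theorem}[\cite{CKL}, \cite{CKM}]\label{ind}
Let $V=A\oplus J$ be a $\Z$-graded vertex operator superalgebra with even part $A$ and odd part $J\in\cC_A$. Then $V$ is a commutative associative superalgebra in $\cC_A$. Let $\cC_A^0$ consist of the $E\in\cC_A$ with $\cR_{E,J}\cR_{J,E}=1$. For $E\in\cC_A^0$, the object $V\bt E=E\oplus(J\bt E)$ is a $V$-module with even part $E$, and
$$\Hom_V(V\bt E,M)=\Hom_A(E,M_{\bar0})$$
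for every $V$-module $M$ lying in $\cC_A$.
\end{theorem}

The proofs of these statements translate the Jacobi identity into the associativity and braiding isomorphisms. They do not use kernels or contragredients in $\cC_A$.

\subsection{Admissible levels}
Let $\fa$ be a simple Lie algebra of classical type, with long roots of square length $2$ and affine Weyl vector $\widehat\rho_\fa$. Let $k\in\Q$ have denominator $u$. Let $\phi$ be the highest short root if $\fa$ has two root lengths and $u$ is even, and the highest root otherwise. Put
\begin{equation}\label{gamma}
\gamma=\tfrac12u(\phi|\phi)\,\delta-\phi,\qquad\text{so that}\qquad\gamma^\vee=uK-\phi^\vee.
\end{equation}
The level $k$ is admissible for $\fa$ exactly when $\langle k\Lambda_0+\widehat\rho_\fa,\gamma^\vee\rangle>0$.

\begin{theorem}\label{adm}
Let $k$ be admissible for $\fa$.

(1) {\rm(\cite{KW1})} The maximal ideal of the universal affine vertex algebra $V^k(\fa)$ is generated by a singular vector of weight $s_\gamma(k\Lambda_0+\widehat\rho_\fa)-\widehat\rho_\fa$.

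(2) {\rm(\cite{A})} If the irreducible $\widehat\fa$-module of highest weight $\mu$ is a $V_k(\fa)$-module, then $\mu$ is admissible. In particular, $\langle\mu+\widehat\rho_\fa,\gamma^\vee\rangle\notin\Z_{\leq0}$.
\end{theorem}

\section{Kazhdan-Lusztig categories with projective vacuum module}

This section reduces semisimplicity of $KL_k(\g)$ to a condition on conformal weights. Write $V=V_k(\g)=A\oplus J$, with $A$ even and $J$ odd. Since $V_0(\g)=\C$, we may assume $k\neq0$. Then $J\neq0$ unless $\g$ is a Lie algebra.

\subsection{Cofiniteness over the even subalgebra}
We shall apply Theorem \ref{huang} to $A$, so $C_1$ is always taken with respect to $A$.

\begin{lemma}\label{cof}
Every finitely generated module $M\in KL_k(\g)$ lies in $\cC_A$.
\end{lemma}
\pf The function $d$ is subadditive in extensions. By Lemma \ref{filt}, we may assume that $M$ is generated by a finite dimensional $\g$-module $U$ annihilated by $\g\otimes t\C[t]$. Write $\equiv$ for congruence modulo $C_1(M)$. For even $x\in\g$ and $s\geq1$ we have $x(-s)M\equiv0$. For odd $y,y'\in\g$ and $s,t\geq1$, the vector $v=y'(-t)y(-s)\vac$ lies in $A$, and
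\begin{equation}\label{mode}
\begin{split}
v_{-1}=y'(-t)y(-s)&+\sum_{j\geq0}P_j\,y'(-s-t-j)y(j)\\
&+\sum_{j\geq0}P'_j\,y(-s-t-j)y'(j),
\end{split}
\end{equation}
where
$$P_j=(-1)^{s-1}\tbinom{s+t+j-1}{s+j}\tbinom{s+j-1}{j},\qquad P'_j=(-1)^{t}\tbinom{s+t+j-1}{s-1}\tbinom{t+j-1}{j}.$$
So a product of two or more negative modes applied to $U$ is congruent to a combination of shorter products. It remains to show that $y(-N)U\equiv0$ for all odd $y$ and all large $N$.

Fix an even number $s$ and odd elements $y,y'$ with $(y'|y)=1$. Put $x=[y,y]$, $h=[y',y]$ and $N=2s+t$. Applying \eqref{mode} to $y(-s)w$, with $w\in U$, gives
\begin{align*}
0\equiv{}&\Big(\tfrac12+\sum_{j<s}P_j\Big)[y',x](-N)w+\sum_{j<s}P'_j\,[y,h](-N)w\\
&+2P_s\,y'(-N)y^2w+P'_s\,y(-N)(h+sk)w\\
&-P_0\,y'(-s-t)y(-s)yw-P'_0\,y(-s-t)y(-s)y'w.
\end{align*}
We rewrite the last line using another case of \eqref{mode}: for odd $y_1$ and $w_1\in U$,
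$$y_1(-s-t)y(-s)w_1\equiv\tbinom{N-1}{s}y_1(-N)yw_1-(-1)^t\tbinom{N-1}{s-1}y(-N)y_1w_1.$$
The total coefficient of $y'(-N)y^2w$ is then $2P_s-P_0\binom{N-1}{s}=0$. For $t$ of fixed parity, the other coefficients are polynomials in $t$ of degree at most $2s-1$. The coefficient of $t^{2s-1}/(s!(s-1)!)$ in the relation is
\begin{multline*}
-\tfrac{s}{2s-1}[y',x](-N)w+(-1)^ty(-N)(h+sk-y'y-yy')w\\
=s\Big((-1)^tky-\tfrac1{2s-1}[y',[y,y]]\Big)(-N)w.
\end{multline*}

Let $y$ run through a basis of $\g_{\bar1}$, with one $y'$ chosen for each $y$. Since $k\neq0$, we may take $s$ so large that both linear maps defined on this basis by $y\mapsto\pm ky-\frac1{2s-1}[y',[y,y]]$ are invertible. For each parity of $t$, the relations then define an endomorphism of $\g_{\bar1}\otimes U$ that is polynomial in $t$ with invertible leading coefficient. Its image is sent into $C_1(M)$ by $y\otimes w\mapsto y(-N)w$. It is invertible for large $t$, which proves the lemma. \qed

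\subsection{A criterion for semisimplicity}
The submodule generated by a vector $w$ is spanned by the vectors $v_nw$ \cite[Proposition 4.5.6]{LL}. Hence $A$ is simple, and the even part of an irreducible $V$-module is irreducible over $A$ or zero. Since $L(1)A_1=0$, the module $A$ is isomorphic to its contragredient $A'$ \cite{Li1}.

The next proof is the argument of \cite{EP}, with Lemma \ref{nahm} as the growth bound (see also \cite{Mc}, \cite{DJX}).

\begin{proposition}\label{growth}
Suppose that every surjection onto $A$ in $\cC_A$ splits. Let $X$ be an irreducible $A$-module with $X,X'\in\cC_A$. Then every surjection $\pi:E\to X$ in $\cC_A$ splits, and $X$ is rigid with dual $X'$.
\end{proposition}
\pf Put $Y=X'$. Since $A\cong A'$ is simple, there is a surjection $e:X\bt Y\to A$. Choose a section $\tilde\iota:A\to E\bt Y$ of $e(\pi\bt1)$ and put $\iota=(\pi\bt1)\tilde\iota$, so that $e\iota=1$. Define scalars
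$$\tau_\pm=(1_X\bt e)(\cR_{X,X}^{\pm1}\bt1_Y)(1_X\bt\iota)\in\End(X)=\C.$$

Suppose that $\tau_+=\tau_-=0$. Define $T_n:\End(X^{\bt n})\to\End(X^{\bt(n-1)})$ by
$$T_n(f)=(1\bt e)(f\bt1_Y)(1\bt\iota).$$
This is a homomorphism of $\End(X^{\bt(n-1)})$-bimodules, and $T_n(1)=1$. If $\sigma_i$ is the braiding of the factors $i$ and $i+1$, then $T_n(\sigma_{n-1}^{\pm1})=0$. Put $t_j=\sigma_{n-1}\cdots\sigma_j$ for $j<n$, and $t_n=1$. The braid relations give $t_j\sigma_i=\sigma_{i-1}t_j$ for $j<i<n$. Therefore
$$t_jt_l^{-1}=\sigma_{l-1}^{-1}\cdots\sigma_{n-2}^{-1}\,t_j\qquad(j<l).$$
This word contains $\sigma_{n-1}$ exactly once, so $T_n$ annihilates it and its inverse. Thus $T_n(t_jt_l^{-1})=\delta_{j,l}$.

Define families $S_1=\{1\}$ and $S_n=\{(f\bt1)t_j\mid f\in S_{n-1},\ 1\leq j\leq n\}$. By induction, the matrix $\big(T_1\cdots T_n(fg^{-1})\big)_{f,g\in S_n}$ is the identity matrix of size $n!$. Moreover, $T_1\cdots T_n(f)=e_n(f\bt1)\iota_n$, where $W_n=X^{\bt n}\bt Y^{\bt n}$ and the maps $e_n:W_n\to A$, $\iota_n:A\to W_n$ are the nested products of $n$ copies of $e$, $\iota$. So the $n!$ maps $e_n(f\bt1)$, $f\in S_n$, are linearly independent. On the other hand, a non-zero map $W_n\to A$ is surjective, so it induces a non-zero map $W_n/C_1(W_n)\to A/C_1(A)=\C$. Lemma \ref{nahm} now gives
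$$n!\leq\dim\Hom(W_n,A)\leq\big(d(X)d(Y)\big)^n$$
for all $n$, which is impossible.

By naturality of the braiding, $\tau_\pm=(1_X\bt e_\pm)(\iota\bt1_X)$, where $e_+=e\cR_{X,Y}^{-1}$ and $e_-=e\cR_{Y,X}$. Rescaling one of $e_\pm$, we obtain $\mathrm{ev}:Y\bt X\to A$ with $(1_X\bt\mathrm{ev})(\iota\bt1_X)=1_X$. Then $(1_E\bt\mathrm{ev})(\tilde\iota\bt1_X)$ is a section of $\pi$. Finally, the scalar $q=(\mathrm{ev}\bt1_Y)(1_Y\bt\iota)$ satisfies $\mathrm{ev}(q\bt1_X)=\mathrm{ev}$. Hence $q=1$ and $X$ is rigid. \qed

\begin{theorem}\label{crit}
The category $KL_k(\g)$ is semisimple if and only if every surjection onto $V_k(\g)$ in $KL_k(\g)$ splits. In that case $KL_k^{fl}(\g)$ is a rigid braided tensor category.
\end{theorem}
\pf The condition is clearly necessary, so assume that it holds. We write the proof for $J\neq0$. If $\g$ is a Lie algebra, then $A=V$, Step 1 is the hypothesis, and parities can be ignored in Steps 2 and 3.

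\emph{Step 1: every surjection $\pi:E\to A$ in $\cC_A$ splits.} By Lemma \ref{cof}, $J\in\cC_A$. Put $B=J\bt J$. The multiplication $\mu:B\to A$ is surjective because $V$ is simple. Associativity gives $\mu\bt1_J=1_J\bt\mu$, and hence $\mu\bt1_B=1_B\bt\mu$. In terms of intertwining operators, this says
$$Y_B(\mu(w),z)w'=e^{zL(-1)}Y_B(\mu(w'),-z)w\qquad(w,w'\in B).$$
Taking $\mu(w)=\vac$ and $\mu(w')=0$ gives $w'=0$. So $J\bt J\cong A$, and $J\bt-$ is an autoequivalence of $\cC_A$.

It follows that $\cR_{E,J}\cR_{J,E}=1_J\bt\chi_E$ for a unique $\chi_E\in\End(E)$, which is natural in $E$. By the hexagon axiom, the monodromy of $J\bt J$ with $E$ is $1\bt\chi_E^2$. Thus $\chi_E^2=1$. Since $\chi_A=1$, the map $\pi$ vanishes on the $(-1)$-eigenspace of $\chi_E$, and we may assume $E\in\cC_A^0$. By Theorem \ref{ind}, $1\bt\pi:V\bt E\to V$ is a surjection of grading-restricted $V$-modules. These lie in $KL_k(\g)$, so it splits. Restricting a section to $A$ gives a section of $\pi$.

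\emph{Step 2: semisimplicity.} A non-zero $V$-module has non-zero even part, since otherwise $J$ would act by zero although $V$ is simple. Let $M\neq0$ in $KL_k(\g)$ be finitely generated, and let $X=M/N$ be an irreducible quotient. By Lemma \ref{cof}, the modules $M_{\bar0}$, $X_{\bar0}$ and $(X_{\bar0})'=(X')_{\bar0}$ lie in $\cC_A$. Proposition \ref{growth} gives an $A$-module decomposition $M_{\bar0}=N_{\bar0}\oplus P$. The $V$-submodule $\tilde P$ generated by $P$ has even part $P$. So $N\cap\tilde P$ and $M/(N+\tilde P)$ have zero even part, and $M=N\oplus\tilde P$.

Now $N$ is finitely generated and $d(N)<d(M)$. By induction, $M$ is a finite direct sum of irreducible modules. Every object of $KL_k(\g)$ is a sum of finitely generated submodules, so $KL_k(\g)$ is semisimple.

\emph{Step 3: rigidity.} Let $X\in KL_k(\g)$ be irreducible. The action of $J$ on $X_{\bar0}$ is a non-zero intertwining operator with integral powers of $z$, so the scalar $\chi_{X_{\bar0}}$ is $1$. The map $V\bt X_{\bar0}\to X$ is bijective on even parts, and hence bijective. Therefore $V\bt-$ is an equivalence from the braided monoidal category $\cC_A^0$ to $KL_k^{fl}(\g)$. The resulting tensor structure is the usual one, since induction is braided monoidal \cite{CKM}. Every object is a finite sum of irreducible ones, and these are rigid by Proposition \ref{growth}. \qed

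\begin{corollary}\label{pos}
Suppose that $c(\lambda)\notin\Z_{\leq0}$ for every non-zero $\lambda\in Q$ with $L_\g(k,\lambda)\in KL_k(\g)$. Then $KL_k(\g)$ is semisimple and $KL_k^{fl}(\g)$ is a rigid braided tensor category.
\end{corollary}
\pf Let $\pi:E\to V$ be a surjection in $KL_k(\g)$. Choose an even vector $w\in E_{[0]}$ of generalized $\h$-weight $0$ with $\pi(w)=\vac$. We may assume that $w$ generates $E$. Then $E$ is grading-restricted, its conformal weights are integers, and its $\h$-weights lie in $Q$.

Let $n\leq0$ be the lowest conformal weight of $E$. Each composition factor $L_\g(\lambda)$ of $E_{[n]}$ is the top space of an irreducible subquotient of $E$, so $c(\lambda)=n$. By hypothesis $\lambda=0$, and so $n=0$. The image of $\g$ in $\End(E_{[0]})$ is therefore nilpotent, and it is zero because $\g=[\g,\g]$. Thus $\g[t]w=0$ and $L(-1)w=0$. By \cite[Proposition 4.7.7]{LL}, $v\mapsto v_{-1}w$ is a homomorphism, and it splits $\pi$. Theorem \ref{crit} applies. \qed

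\section{Kazhdan-Lusztig categories of affine vertex operator superalgebras at rational levels}

Here we verify the hypothesis of Corollary \ref{pos} for the algebras of Table \ref{tab}. Until the last subsection, $k$ is rational with denominator $u$ as in the table, and $r$ is given by \eqref{defr}.

\subsection{Change of positive roots}
We adjoin the degree derivation to $\widehat\g$. For $\xi$ in the real form of $\h$ and a root $\alpha=\beta+j\delta$ of $\widehat\g$, put $\alpha(\xi)=\beta(\xi)+j$. The zero sets of the real roots are called \emph{walls}. If $\xi$ lies on no wall, let $\fn_\xi$ be the sum of the root spaces with $\alpha(\xi)>0$. Let $L_\xi(\nu)$ be the irreducible module of highest weight $\nu$ with respect to $\fn_\xi$. For small $\xi$ these are the usual notions, and we put $\rho_\xi=h^\vee\Lambda_0+\rho$.

Suppose that $\xi$ and $\xi'$ are separated by exactly one wall. The roots positive at $\xi$ and negative at $\xi'$ form one of the following sets, and the Weyl vector changes as shown:
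\begin{itemize}
\item[(a)] $\{\alpha\}$ with $\alpha$ odd isotropic, and $\rho_{\xi'}=\rho_\xi+\alpha$;
\item[(b)] $\{\alpha\}$ with $\alpha$ even, and $\rho_{\xi'}=\rho_\xi-\alpha$;
\item[(c)] $\{\alpha,\alpha/2\}$ with $\alpha$ even, and $\rho_{\xi'}=\rho_\xi-\alpha/2$.
\end{itemize}
These are the usual odd and even reflections. They preserve the identity $2(\rho_\xi|\beta)=(\beta|\beta)$ for simple roots $\beta$.

In case (a), let $v$ be a highest weight vector of $L_\xi(\nu)$ and $f$ a root vector of $-\alpha$. If $(\nu|\alpha)\neq0$, then $fv$ is a non-zero highest weight vector for $\fn_{\xi'}$. If $(\nu|\alpha)=0$, then $fv=0$ and $v$ is itself such a vector (see \cite{KW2}).

Call the wall \emph{regular} for $\nu$ if $(\nu|\alpha)\neq0$ in case (a), and if $\langle\nu,\alpha^\vee\rangle\notin\Z$ in cases (b) and (c). For a regular wall, define $\nu'$ by $\nu'+\rho_{\xi'}=\nu+\rho_\xi$. The following lemma describes the Enright functor of \cite{GS} in the form we need.

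\begin{lemma}\label{loc}
In cases (b) and (c), assume that the wall is regular for $\nu$. Let $L=L_\xi(\nu)$, and let $e,f$ be root vectors of $\alpha,-\alpha$. Then $L$ embeds in its Ore localization $L[f^{-1}]$, and
$$L[f^{-1}]/L\cong L_{\xi'}(\nu').$$
If $0\neq w\in L$ and $ew=0$, then $f^{-1}w\notin L$.
\end{lemma}
\pf On $L$, the operator $e$ is locally nilpotent and $\alpha^\vee$ has no integral eigenvalue. So $L$ is a direct sum of irreducible Verma modules of $sl(2)$. Thus $L=\bigoplus_{j\geq0}f^jL^e$ and $L[f^{-1}]=\bigoplus_{j\in\Z}f^jL^e$, where $L^e=\ker e|_L$. This proves the first and last assertions.

A submodule $N$ of $L[f^{-1}]$ strictly containing $L$ contains $f^{-1}w$ for some weight vector $0\neq w\in L^e$. Applying $e$ shows that it contains every $f^{-j}w$. Since $\operatorname{ad}f$ is nilpotent on $\widehat\g$, the set $\{w'\mid f^{-j}w'\in N\text{ for all }j\geq0\}$ is a submodule. It contains $w$, hence $L$, and so $N=L[f^{-1}]$. Thus $L[f^{-1}]/L$ is irreducible.

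Let $v$ be a highest weight vector of $L$. The subalgebra $\fn_\xi\cap\fn_{\xi'}$ is stable under $\operatorname{ad}f$, so it annihilates $f^{-1}v$. In case (b), $f^{-1}v$ is therefore a highest weight vector of the quotient, of weight $\nu+\alpha$. In case (c), write $f=F^2$ with $F$ a root vector of $-\alpha/2$. Then $Ff^{-1}v$ is a highest weight vector of the quotient. It is non-zero there because $\nu+\alpha/2$ is not a weight of $L$. \qed

\subsection{A bound on highest weights}
We write $\epsilon_i$ for the standard coordinates attached to $\fa$, and $\zeta_j$ for the remaining ones. Thus $(\epsilon_i|\epsilon_i)=-(\zeta_j|\zeta_j)$ equals $\frac12$ in rows 2 and 3, and $1$ in rows 1, 4 and 5.

Assume in this subsection that $\g\neq sl(1|m)$. In rows 1--5, let $\phi$ be, respectively,
$$\epsilon_1-\epsilon_n,\qquad2\epsilon_1,\qquad\epsilon_1+\epsilon_2,\qquad\epsilon_1+\epsilon_2,\qquad\epsilon_1.$$
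In rows 6 and 7, let $\phi$ be a root of $\fa$. For $osp(4|2n)$, replace $\fa$ by its simple ideal with root $\phi$. Define $\gamma$ by \eqref{gamma}. The conditions on $u$ ensure that $\gamma/2$ is not a root.

Choose a small generic $\xi_0$ such that $\beta(\xi_0)>0$ for all roots $\beta$ of $\g$ with $(\beta|\phi)>0$. For the positive system defined by $\xi_0$, the root $\phi$ is the one used in Theorem \ref{adm}. Summing over the roots gives $\langle\rho,\phi^\vee\rangle=-b-1$ in every row. Hence
\begin{equation}\label{label}
\langle k\Lambda_0+\lambda+\rho_{\xi_0},\gamma^\vee\rangle=r+1-\langle\lambda,\phi^\vee\rangle.
\end{equation}
The ray $\xi_0+t\phi^\vee$, $t\geq0$, crosses walls one at a time. Let $\xi_*$ be a point on it just before the wall of $\gamma$.

\begin{lemma}\label{walls}
Every wall between $\xi_0$ and $\xi_*$ is regular for every weight in $k\Lambda_0+Q+\C\delta$. The even roots of these walls are roots of $\widehat\fa$.
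\end{lemma}
\pf The root $\alpha$ of such a wall has the form $j\delta-\beta$, where
$$1\leq j\leq\tfrac u2(\beta|\phi),$$
and the second inequality is strict if $\beta=\phi$.

Let $\beta$ be even. It is a root of $\fa$ because $(\beta|\phi)\neq0$. We must show that $u$ does not divide the integer $2j/(\beta|\beta)$. This integer lies strictly between $0$ and $u$, except possibly when $\phi$ is long and $\beta$ is short. In that case $u$ is odd and $j\leq u/2$, so again $u\nmid2j$.

Let $\beta$ be odd isotropic. Then $(Q|\beta)\subset\frac1l\Z$, where $l=1$ in rows 1, 4, 5, $l=2$ in rows 2, 3, $l=3$ in row 6, and $l=4$ in row 7. It suffices to show that $u\nmid lj$. In row 3 we have $(\beta|\phi)=\frac12$, so $0<lj\leq u/2$. In the other rows we have $(\beta|\phi)=1$, so $0<j\leq u/2$, and $l$ is prime to $u$. \qed

\medskip
Let $\rho^\fa_\xi$ be the Weyl vector of $\widehat\fa$ with respect to $\fn_\xi\cap\widehat\fa$. Say that $L_\xi(\nu)$ has \emph{property (P)} if $\langle\mu+\rho_\xi^\fa,\gamma^\vee\rangle>0$ whenever $\mu$ is the weight of a non-zero vector annihilated by $\fn_\xi\cap\widehat\fa$.

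\begin{lemma}\label{propP}
For $\lambda\in Q$, the module $L_{\xi_0}(k\Lambda_0+\lambda)$ has property (P) if and only if $\langle\lambda,\phi^\vee\rangle\leq r$.
\end{lemma}
\pf Consider one of the walls in Lemma \ref{walls}. We claim that $L_\xi(\nu)$ has (P) if and only if $L_{\xi'}(\nu')$ does. In case (a), neither the module nor $\fn_\xi\cap\widehat\fa$ changes. In cases (b) and (c), let $0\neq w\in L=L_\xi(\nu)$ have weight $\mu$ and be annihilated by $\fn_\xi\cap\widehat\fa$. By Lemma \ref{loc}, $f^{-1}w$ is non-zero in $L[f^{-1}]/L$. There it is annihilated by $f$ and by the $\operatorname{ad}f$-stable algebra $\fn_\xi\cap\fn_{\xi'}\cap\widehat\fa$, and hence by $\fn_{\xi'}\cap\widehat\fa$. Its weight satisfies $(\mu+\alpha)+\rho_{\xi'}^\fa=\mu+\rho_\xi^\fa$. So (P) for $L_{\xi'}(\nu')$ implies (P) for $L_\xi(\nu)$. Exchanging $\xi$ and $\xi'$ gives the converse.

It remains to consider $L_{\xi_*}(\nu_*)$, where $\nu_*+\rho_{\xi_*}=k\Lambda_0+\lambda+\rho_{\xi_0}$. At $\xi_*$, the root $\gamma$ is simple for both $\widehat\g$ and $\widehat\fa$. So both Weyl vectors take the value $1$ on $\gamma^\vee$, and \eqref{label} gives
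$$\langle\nu_*,\gamma^\vee\rangle=r-\langle\lambda,\phi^\vee\rangle\in\Z.$$
If (P) holds, applying it to the highest weight vector shows that this integer is non-negative. Conversely, if it is non-negative, then $L_{\xi_*}(\nu_*)$ is integrable over the $sl(2)$ of $\gamma$. Every weight vector annihilated by the root space of $\gamma$ then has non-negative $\gamma^\vee$-weight, which gives (P). \qed

\begin{proposition}\label{bound}
Let $r\geq0$, $\lambda\in Q$ and $L_\g(k,\lambda)\in KL_k(\g)$. Then $\langle\mu,\phi^\vee\rangle\leq r$ for every weight $\mu$ of $L_\g(\lambda)$.
\end{proposition}
\pf By Lemma \ref{propP}, $V_k(\g)$ has property (P). Applied to $\vac$, this says that $k$ is admissible for $\fa$. The singular vector of Theorem \ref{adm}(1) violates the inequality in (P), so its image in $V_k(\g)$ is zero. Hence $\fa$ generates a copy of $V_k(\fa)$ in $V_k(\g)$.

Thus $L_\g(k,\lambda)$ is a $V_k(\fa)$-module. The numbers occurring in (P) are integers, so Theorem \ref{adm}(2) shows that $L_\g(k,\lambda)$ has (P). By Lemma \ref{propP}, the bound holds for the highest weight of $L_\g(\lambda)$ with respect to $\xi_0$. That weight maximizes $\langle\,\cdot\,,\phi^\vee\rangle$. \qed

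\subsection{Conformal weights for $sl(n|m)$}
Let $\g=sl(n|m)$ with $m>n\geq1$, and take $\epsilon_i-\zeta_j$ as the positive odd roots. Write a highest weight as $\lambda=\sum a_i\epsilon_i+\sum d_j\zeta_j$. It is defined up to multiples of $\sum\epsilon_i-\sum\zeta_j$. Apply to $L_\g(\lambda)$ the odd reflections in $\epsilon_n-\zeta_1,\dots,\epsilon_n-\zeta_m$, in this order. Let $I$ be the set of steps at which the highest weight changes. Thus $j\in I$ if and only if
\begin{equation}\label{tj}
t_j:=a_n+d_j-|I\cap\{1,\dots,j-1\}|\neq0.
\end{equation}

\begin{lemma}\label{steps}
Let $0\leq r<m-n$, $\lambda\in Q$ and $L_\g(k,\lambda)\in KL_k(\g)$. Then $a_1-a_n+|I|\leq r$.
\end{lemma}
\pf For $n\geq2$, apply Proposition \ref{bound} to the weight $\lambda-\sum_{j\in I}(\epsilon_n-\zeta_j)$.

Let $n=1$, and let $y_i$ be a root vector of $\zeta_i-\epsilon_1$. All the modes $y_i(j)$ anticommute. Perform the odd reflections in $j\delta+\epsilon_1-\zeta_i$, $j\geq0$, in the lexicographic order of $(j,i)$. For a module with $\h$-weights in $Q$, every step with $0<j<u$ is regular, because $jk\notin\Z$. Put
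$$F=\prod_{j=1}^{u-1}\prod_{i=1}^my_i(-j),\qquad y_Z(j)=\prod_{i\in Z}y_i(j)\quad(Z\subset\{1,\dots,m\}).$$
If $v$ is a highest weight vector of $L_\g(k,\lambda)$, it follows that
\begin{equation}\label{nonzero}
F\,y_I(0)v\neq0.
\end{equation}

For the module $V_k(\g)$, the steps with $j=0$ do not change $\vac$. If the steps $(u,1),\dots,(u,i-1)$ are regular, then the pairing of the highest weight with the root at step $(u,i)$ is
$$uk-(m-1)(u-1)-(i-1)=r+1-i.$$
So $y_{r+1}(-u)\cdots y_1(-u)F\vac=0$. Permutations of $\{1,\dots,m\}$ induce automorphisms of $V_k(\g)$. Hence $y_Z(-u)F\vac=0$ whenever $|Z|>r$.

Suppose that $|I|>r$. Put $n_i=u$ for $i\in I$, and $n_i=u-1$ otherwise. Applying the vertex operator of $y_I(-u)F\vac$ to $v$ gives
\begin{equation}\label{wronsk}
\prod_{i=1}^m\big(y_i(z)\,\partial y_i(z)\cdots\partial^{n_i-1}y_i(z)\big)\,v=0.
\end{equation}
The left side is a sum of monomials containing $n_i$ distinct non-positive modes of each $y_i$. Their coefficients are products of Vandermonde determinants, and are therefore non-zero.

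Consider a monomial that does not annihilate $v$, and let $Z$ be the set of $i$ for which it contains $y_i(0)$. The vector $y_I(0)v$ generates $L_\g(\lambda)$ and is annihilated by all $y_i(0)$. So it has extremal degree in the $\Z$-grading of $L_\g(\lambda)$, and $|Z|\leq|I|$. The monomial raises the conformal weight by at least
$$m\tbinom u2+u\,|I\setminus Z|-(u-1)\,|Z\setminus I|\ \geq\ m\tbinom u2+|I\setminus Z|.$$
Thus $Fy_I(0)$ is the only such monomial that raises it by exactly $m\binom u2$. Then \eqref{wronsk} contradicts \eqref{nonzero}. \qed

\begin{proposition}\label{casA}
Under the assumptions of Lemma \ref{steps}, $(\lambda|\lambda+2\rho)<0$ unless $\lambda=0$.
\end{proposition}
\pf Put $N=m-n$. The sequence $t_j$ in \eqref{tj} is non-increasing, and $|I|<m$. So the complement of $I$ is a non-empty interval $\{s+1,\dots,m-s'\}$, on which $d_j$ is constant. Normalize $\lambda$ so that this constant is $0$. Then all $a_i,d_j$ are integers and $a_n=s$. Lemma \ref{steps} becomes $a_1+s'\leq r<N$. Define $\eta\in\Z^N$ by
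\begin{align*}
\eta_j&=d_j+|\{i\mid a_i\geq j\}|&&(1\leq j\leq a_1),\\
\eta_{N+1-j}&=d_{m+1-j}&&(1\leq j\leq s'),
\end{align*}
with all other entries zero. Then $\eta$ is non-increasing, has a zero entry, and has sum $|\eta|=\sum a_i+\sum d_j$. We have
\begin{align*}
(\lambda|\lambda+2\rho)={}&\sum_ia_i(a_i+1-2i-N)\\
&-\sum_jd_j(d_j+m+n+1-2j)+\frac{|\eta|^2}N\\
={}&-\sum_j\eta_j(\eta_j+N+1-2j)+\frac{|\eta|^2}N.
\end{align*}
For the second equality, the terms coming from the last $s'$ entries agree one by one. The other terms of the sums add up, on both sides, to $\sum(2(j-i)-N)$, taken over the boxes $(i,j)$ of the Young diagram with column lengths $\eta_1,\dots,\eta_{a_1}$.

The last expression is minus the Casimir eigenvalue of the $sl(N)$-module of highest weight $\eta$. It is negative unless $\eta$ is constant. In that case $\eta=0$, and so $\lambda=0$. \qed

\subsection{Semisimplicity of $KL_k(\g)$}
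The remaining rows need only Proposition \ref{bound}.

\begin{proposition}\label{casB}
Let $\g$ be in one of the rows 2--7, and let $0\leq r<b$. If $0\neq\lambda\in Q$ and $L_\g(k,\lambda)\in KL_k(\g)$, then $(\lambda|\lambda+2\rho)<0$.
\end{proposition}
\pf The Casimir eigenvalue can be computed in any positive system. In rows 2--5, use the lexicographic order with the $\epsilon_i$ before the $\zeta_j$. Write $\lambda=\sum a_i\epsilon_i+\lambda'$, with $\lambda'$ in the span of the $\zeta_j$. We may assume that $a_1\geq a_2\geq\dots\geq0$. Indeed, only for $osp(2l|2n)$ can the last coordinate $a_l$ be negative. In that case we twist the module by the automorphism changing the sign of $\epsilon_l$, which preserves $KL_k(\g)$, $Q$ and the Casimir element. In rows 6 and 7, use $\xi_0$ and write $\lambda=\frac12a_1\phi+\lambda'$ with $(\lambda'|\phi)=0$.

In all cases, Proposition \ref{bound} gives $0\leq a_1\leq r<b$. We have $(\lambda|\lambda+2\rho)=S+(\lambda'|\lambda'+2\rho')$, where
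$$S=\begin{cases}\frac12\sum_ia_i(a_i+2n+2-m-2i)&\text{in rows 2, 3},\\[2pt]
\sum_ia_i(a_i+m-2n-2i)&\text{in rows 4, 5},\\[2pt]
a_1(\frac12a_1-b-1)&\text{in rows 6, 7}.\end{cases}$$
Here $\rho'$ is the Weyl vector of $so(m)$ in rows 2, 3, of $sp(2n)$ or $osp(1|2n)$ in rows 4, 5, of $B_3$ in row 6, and of $G_2$ in row 7. The weights $\lambda'$ and $\rho'$ are dominant, and the form is negative definite on the real span of these root systems. So $(\lambda'|\lambda'+2\rho')<0$ unless $\lambda'=0$.

Finally, $b\leq m-2n$ in rows 2, 3, and $b\leq2n+2-m$ in rows 4, 5. Hence every term of $S$ with $a_i\neq0$ is negative. \qed

\begin{theorem}\label{main}
Let $\g$, $u$ and $b$ be as in Table \ref{tab}. Let $k\neq-h^\vee$ be a rational number with denominator $u$, and put $r=u(k+h^\vee)+b$. If $0\leq r<b$ or $r=0$, then $KL_k(\g)$ is semisimple and equals $KL_k^{fin}(\g)$. Moreover, $KL_k^{fl}(\g)$ is a rigid braided tensor category.
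\end{theorem}
\pf Let $\lambda\in Q$ and $L_\g(k,\lambda)\in KL_k(\g)$. If $0\leq r<b$, then $k+h^\vee<0$. By \eqref{cw} and Propositions \ref{casA} and \ref{casB}, $c(\lambda)>0$ unless $\lambda=0$. If $r=0$ and $b\leq0$, then $\g$ is not in row 1, and Proposition \ref{bound} shows that the $sl(2)$ of $\phi$ acts trivially on $L_\g(\lambda)$. Since $\g$ is simple, $\lambda=0$. In both cases Corollary \ref{pos} applies. \qed

\begin{corollary}
The category $KL_k(sl(n|m))$ is semisimple for every integer $k$ with $0\leq k<m-n$. In particular, $KL_n(sl(2|2n+1))$ is semisimple for all $n\geq2$.
\end{corollary}
\pf Here $u=1$ and $r=k$. \qed

\subsection{Non-semisimple Kazhdan-Lusztig categories of $sl(n|m)$}
It is shown in \cite{AMP} that semisimplicity fails for $V_1(sl(m|1))=V_{-1}(sl(1|m))$. The next result extends this example. The level is now any non-critical complex number.

\begin{theorem}\label{nonss}
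Let $\g=sl(n|m)$ with $m>n\geq1$. If $KL_k^{fin}(\g)$ is semisimple, then $k$ is rational and its denominator $u$ satisfies $-m<u(k+h^\vee)<n$.
\end{theorem}
\pf Put $\kappa=k+h^\vee$, and suppose that the conclusion fails. For a positive odd root $\beta=\epsilon_i-\zeta_l$, the number $(\rho|\beta)=n+1-i-l$ is an integer strictly between $-m$ and $n$. Hence
\begin{equation}\label{typ}
j\kappa\neq(\rho|\beta)\qquad\text{for all integers }j\geq1.
\end{equation}
Identify $\h$ with $\h^*$. Let $\varpi$ be orthogonal to the even roots, with $(\varpi|\beta)=1$ for all positive odd $\beta$. The sum of the positive odd roots is $-h^\vee\varpi$.

Take a small generic $\xi$ defining our positive system, and an integer $s\geq1$. The segment from $\xi$ to $\xi+s\varpi$ crosses exactly the walls of the odd roots $j\delta-\beta$ with $1\leq j\leq s$. Starting from the highest weight $k\Lambda_0$, each of them is regular, since $(\kappa\Lambda_0+\rho\,|\,j\delta-\beta)\neq0$ by \eqref{typ}. So the highest weight of $V_k(\g)$ with respect to $\fn_{\xi+s\varpi}$ restricts to $-sh^\vee\varpi$ on $\h$. Now twist $V_k(\g)$ by the spectral flow
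$$x_\alpha(j)\mapsto x_\alpha\big(j-s(\varpi|\alpha)\big),\qquad h(j)\mapsto h(j)-\delta_{j,0}\,sk(\varpi|h).$$
The result is a $V_k(\g)$-module \cite{Li2}, and it is isomorphic to $L_\g(k,-s\kappa\varpi)$.

Let $K(x)$ be the Kac module of highest weight $x\varpi$, which has dimension $2^{mn}$. By \eqref{typ}, the weight $-s\kappa\varpi$ is typical, so $L_\g(-s\kappa\varpi)=K(-s\kappa)$ \cite{K}. The Zhu algebra of $V_k(\g)$ is $U(\g)/\mathcal I$ for some ideal $\mathcal I$ \cite{KWa}, and $\mathcal I$ annihilates $K(-s\kappa)$ for every $s\geq1$. The action of $U(\g)$ on $K(x)$ is polynomial in $x$, so $\mathcal I$ annihilates $K(0)$.

By \cite{KWa}, there is a $V_k(\g)$-module generated by a top space $K(0)$. It is a highest weight module in $KL_k^{fin}(\g)$, and hence indecomposable. It is reducible because $K(0)$ is. So $KL_k^{fin}(\g)$ is not semisimple. \qed

\medskip
For $n=1$, Theorems \ref{main} and \ref{nonss} give a complete answer.

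\begin{corollary}\label{iff}
Let $\g=sl(1|m)$ with $m\geq2$, and let $k\neq m-1$. The following are equivalent:
\begin{itemize}
\item[(1)] $KL_k(\g)$ is semisimple;
\item[(2)] $KL_k^{fin}(\g)$ is semisimple;
\item[(3)] $k=m-1-p/u$ for coprime positive integers $p,u$ with $p\leq m-1$.
\end{itemize}
\end{corollary}

For $n\geq2$, the two theorems do not decide the $2n-2$ values of $u(k+h^\vee)$ that lie strictly between $-m$ and $n-m$, or strictly between $0$ and $n$.

\section{Kazhdan-Lusztig categories of simple Lie algebras and $osp(1|2n)$}

For these algebras, Corollary \ref{pos} applies with no information about the maximal ideal of $V^k(\g)$. Normalize the form so that the long even roots have square length $2$.

\begin{theorem}\label{lie}
Let $\g$ be a simple Lie algebra or $osp(1|2n)$, and let $k+h^\vee\notin\Q_{\leq0}$. Then $KL_k(\g)$ is semisimple, and $KL_k^{fl}(\g)$ is a rigid braided tensor category.
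\end{theorem}
\pf The form is rational and positive definite on $Q$, and $\rho$ is dominant for $\g_{\bar0}$. If $0\neq\lambda\in Q$ and $L_\g(\lambda)$ is finite dimensional, then $\lambda$ is also dominant. So $(\lambda|\lambda+2\rho)\in\Q_{>0}$. By \eqref{cw}, $c(\lambda)\in\Z_{\leq0}$ would force $k+h^\vee\in\Q_{<0}$. Corollary \ref{pos} completes the proof. \qed

\end{document}
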